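\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\TSP}{\mathrm{TSP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{The Traveling Tournament Problem:\\ A Simpler Algorithm Based on Paths of Unequal Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Traveling Tournament Problem TTP-$k$, an even number $n$ of teams must play a double round-robin with as little total travel as possible, and no team may play more than $k$ home games or $k$ away games in a row. Zhao, Xiao and Xu obtained the approximation ratio $139/87+\eps$ for TTP-3 through a trade-off between two constructions. We give a short, self-contained proof of the stronger ratio $3/2+\eps$. The algorithm solves one assignment problem, cuts the resulting cycles into paths, and writes down the schedule by a formula. The new ingredient is this formula, which lets the teams travel along any prescribed paths of at most $k$ vertices, even if their lengths differ. It also gives short proofs of the same authors' conditional ratios for TTP-3, their ratio $17/10+\eps$ for TTP-4, and their ratio $\frac{5k^2-4k+3}{2k(k+1)}+\eps$ for $k\ge5$. For teams on a line it gives $1+\eps$.
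\end{abstract}

\section{Introduction}
The traveling tournament problem, due to Easton, Nemhauser and Trick~\cite{ENT}, models the design of a season for a sports league. The input is a set $V$ of $n\ge4$ teams, with $n$ even, and the distances $w(x,y)\ge0$ between their homes. The distances are symmetric and satisfy the triangle inequality. A schedule lasts $2(n-1)$ days, every team plays once a day, and every team visits every other team exactly once. TTP-$k$ asks for a schedule of minimum total travel under the following rules.
\begin{itemize}
\item \emph{No-repeat}: The two games of a pair are not on adjacent days.
\item \emph{Direct-traveling}: A team starts at home, goes straight from each venue to the next, and ends at home.
\item \emph{Bounded-by-$k$}: No team plays $k+1$ home games or $k+1$ away games in a row.
\end{itemize}
The special case in which the homes lie on a line is called LDTTP-$k$.

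\subsection{Related Work}
TTP-3 is NP-hard~\cite{TW}. Miyashiro \emph{et al.}~\cite{MMI} approximated it within $2+\eps$, Yamaguchi \emph{et al.}~\cite{YIMM} within $5/3+\eps$, and Zhao, Xiao and Xu~\cite{ZXX} within $139/87+\eps\approx1.598$. The last is the best ratio we know of; see~\cite{survey} for a recent survey. More generally, it is shown in~\cite{ZXX} that a $\rho$-approximation for minimum weight 3-path or 3-cycle packing yields the ratio
\begin{equation}\label{eq:old}
\frac{11}{6}-\frac{5}{2(4\rho+1)}+\eps\quad\text{if }\rho\le\frac94,
\qquad
\frac53-\frac{2}{3(4\rho-1)}+\eps\quad\text{if }\rho>\frac94 .
\end{equation}
The value $139/87$ comes from $\rho=8/3$~\cite{GW}. The proof balances two Hamiltonian cycles, scheduled as in~\cite{YIMM}, against a triangle packing. The packing is scheduled with three kinds of games between super-teams, followed by a completion phase that calls a TTP-2 algorithm.

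The same paper proves the ratios $17/10+\eps$ for TTP-4, $\frac{5k^2-4k+3}{2k(k+1)}+\eps$ for $k\ge5$, and $\frac{3k-3}{2k-1}+\eps$ for LDTTP-$k$. Zhao and Xiao improved the first of these to $13/8+\eps$~\cite{ZXmatch} and the last to $1+\eps$~\cite{ZXline}. They also used minimum weight cycle covers to reach $3/2$ for vehicle routing with capacity three~\cite{ZXcvrp} and $3/2+\eps$ for the bipartite variant of TTP-3~\cite{ZXbip}. Schedules that follow a packing of paths of \emph{equal} length appear in~\cite{GHKW,ZXline,ZXbip}.

\subsection{Our Contributions}
Our main result is a deterministic $(3/2+\eps)$-approximation for TTP-3 (Theorem~\ref{thm:main}), which implies the ratio $139/87+\eps$. The proof has one lower bound, one construction and no trade-off. Its only external tool is an algorithm for the assignment problem.

The construction turns any partition of the teams into paths of at most $k$ vertices into a schedule whose trips essentially follow these paths (Theorem~\ref{thm:schedule}). Because the lengths may differ, the NP-hard triangle packing problem can be replaced by a cycle cover, and super-teams are not needed. The same construction gives the other ratios of~\cite{ZXX} listed above, including~\eqref{eq:old} for every $\rho$. We do not reprove the later ratio $13/8+\eps$ for TTP-4.

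Several ingredients come from earlier work. The pairings are those of the circle method~\cite{Kirkman}, and alternating the venues in blocks is the idea behind~\cite{YIMM}. What we add is a venue rule that is feasible for unequal blocks without any repair. Lemma~\ref{lem:cut} is tour partitioning~\cite{HRK}, applied to cycle covers as in~\cite{ZXcvrp}. Lemma~\ref{lem:cover} adapts the $3/2$ argument of~\cite{ZXcvrp,ZXbip}. Lemma~\ref{lem:bounds} and the choice of cycles and packings in Theorems~\ref{thm:rho}--\ref{thm:five} are condensed from~\cite{ZXX}. All of these are proved below.

\subsection{Paper Organization}
Section~\ref{sec:pre} fixes notation, Section~\ref{sec:lb} gives the lower bounds, and Section~\ref{sec:con} builds the schedule. The ratios for TTP-$k$ are derived in Section~\ref{sec:ratio}, and the line is treated in Section~\ref{sec:line}. For the main result, the reader can skip Section~\ref{sec:more} and stop after Theorem~\ref{thm:main}.

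\section{Preliminaries}\label{sec:pre}
Throughout, $k\ge3$ is a constant. Instances of bounded size can be solved by enumeration. So we assume $n\ge9k$, and a ratio $a+O(1/n)$ gives the ratio $a+\eps$ for every constant $\eps>0$. The \emph{weight} of a schedule is its total travel, and $\OPT$ is the minimum weight of a feasible schedule. Put
\[
L=\frac{\OPT}{n},\qquad d(x)=\frac1n\sum_{v\in V}w(v,x),\qquad D=\sum_{x\in V}d(x).
\]
For a subgraph $F$, we write $w(F)$ for the total weight of its edges and $d(F)$ for the sum of $d$ over its vertices. Averaging $w(x,y)\le w(v,x)+w(v,y)$ over $v$ gives
\begin{equation}\label{eq:tri}
w(x,y)\le d(x)+d(y).
\end{equation}

A \emph{plan} $\cP$ is a partition of $V$ into paths with at most $k$ vertices each. One-vertex paths are allowed. The \emph{cost} of a path $P=(x_1,\dots,x_l)$ is
\[
c(P)=d(x_1)+w(P)+d(x_l),
\]
and $c(\cP)$ is the sum of the costs of the paths. Thus $nc(P)$ is the total weight of the closed walks $(v,x_1,\dots,x_l,v)$ over all $v\in V$. By~\eqref{eq:tri} we have $c(P)\le2d(P)$, with equality for a one-vertex path. Hence joining one-vertex paths into a longer path never increases the cost.

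A \emph{cycle cover} is a partition of $V$ into cycles with at least two vertices each, where a cycle on two vertices uses its edge twice. Oriented cycle covers are the permutations of $V$ without fixed points. So a minimum weight cycle cover $\cC^*$ can be found in polynomial time by solving an assignment problem~\cite{Kuhn}.

\section{The Independent Lower Bounds}\label{sec:lb}
Fix an optimal schedule. The route of a team $v$ splits into \emph{trips} $T=(v,x_1,\dots,x_l,v)$ with $1\le l\le k$ \emph{stops}, and every other team is a stop of exactly one of them. Let $\eta(T)=w(v,x_1)+w(v,x_l)$ be the weight of the two \emph{home-edges} of $T$, and let $R(T)=\sum_i w(v,x_i)$. Every stop is within $w(T)/2$ of $v$, so
\begin{equation}\label{eq:trip}
R(T)\le\eta(T)+\frac{l-2}{2}\,w(T)\le\frac l2\,w(T).
\end{equation}
(For $l=1$ both are equalities.) The values $R(T)$ over the trips of $v$ add up to $nd(v)$, and the average of this sum over $v$ is $D$. The average weight of a route is $L$. In particular,
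\begin{equation}\label{eq:D}
D\le\frac k2L .
\end{equation}

\subsection{The Cycle Cover Bound}
\begin{lemma}\label{lem:cover}
For $k=3$, we have $D+\frac12w(\cC^*)\le\left(\frac32+\frac3n\right)L$.
\end{lemma}
\begin{proof}
We build a cycle cover from the trips of a team $v$. If $T$ has two or three stops, close the path through its stops into a cycle $C_T$. The triangle inequality gives $w(C_T)\le2(w(T)-\eta(T))$, so by~\eqref{eq:trip},
\[
R(T)+\tfrac12w(C_T)\le\tfrac32w(T).
\]
It remains to cover $v$ and the stops of the one-stop trips. If there are such trips, shortcut their union to a single cycle through $v$. Each of them then contributes at most $R(T)+\frac12w(T)=w(T)$. If there are none, insert $v$ into a cycle next to its nearest team $u$. This adds at most $2w(u,v)$ to the cover, and $w(u,v)\le\frac{n}{n-1}d(v)\le2d(v)$. In both cases,
\[
nd(v)+\tfrac12w(\cC^*)\le\tfrac32\sum_T w(T)+2d(v).
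\]
Average over $v$ and note that $2D/n\le3L/n$ by~\eqref{eq:D}.
\end{proof}

\subsection{Bounds for the Other Ratios}\label{sec:more}
We write $a\lesssim b$ for $a\le b+O(L/n)$. Let $X$ consist of the $n\bmod 4k$ teams with the smallest values of $d$, and let $S=V\setminus X$, as in~\cite{ZXX}. Then $k$ divides $|S|$, and $d(X)\le4kD/n\lesssim0$. A \emph{$k$-path packing} or \emph{$k$-cycle packing} of $S$ is a partition of $S$ into paths or cycles with exactly $k$ vertices each. Let $P^*$ be the minimum weight of a $k$-path packing of $S$. Let $\MST$, $\TSP$ and $M$ be the minimum weights of a spanning tree, a Hamiltonian cycle and a perfect matching on $V$.

Modify the route of each team $v$ so that every team of $X\setminus\{v\}$ is visited on a one-stop trip. This adds at most $2d(X)$ on average. Call a trip \emph{full} if it has $k$ stops. Averaged over $v$, let $h$ be the total weight of the home-edges of full trips, $p$ that of the other edges of full trips, and $r$ that of the remaining trips. Then
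\[
h+p+r\lesssim L .
\]

\begin{lemma}\label{lem:bounds}
The following bounds hold.
\begin{enumerate}
\item[(a)] $D\le\frac k2h+\frac{k-2}2p+\frac{k-1}2r$.
\item[(b)] $D+2\,\MST\le\frac{k+2}2(h+p)+\frac{k+1}2r$.
\item[(c)] $\MST\le\frac k{k+1}(h+p+r)$ and $\TSP\le h+p+r$.
\item[(d)] $P^*\le p+\frac{k-1}kr$.
\item[(e)] If $k=3$, then $D+M\le2h+p+r$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each part we sum over the trips of one team $v$ and then average over $v$.

(a) Use the first bound in~\eqref{eq:trip} for full trips and the second for the others.

(b) Deleting the heavier home-edge of every trip leaves a spanning tree. By~\eqref{eq:trip}, a trip with $l$ stops contributes at most $R(T)+2w(T)-\eta(T)\le\frac{l+2}2w(T)$.

(c) For the tree, delete the heaviest of the at most $k+1$ edges of every trip. For the cycle, shortcut the route.

(d) Each full trip gives a $k$-path in $S$. The number of remaining teams of $S$ is a multiple of $k$. If it is positive, shortcut the other trips to one cycle through these teams. Then delete every $k$th edge, using the best of the $k$ offsets.

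(e) Match the two stops of each two-stop trip. Such a trip contributes $R(T)+w(x_1,x_2)=w(T)$. The other trips shortcut to an even cycle through all unmatched teams, and we take its lighter perfect matching. Each of these trips contributes at most $R(T)+\frac12w(T)$. This equals $w(T)$ for one stop and is at most $\eta(T)+w(T)$ for three stops.
\end{proof}

\section{The Construction}\label{sec:con}
\subsection{The Schedule}
Call a plan \emph{regular} if it consists of a single team $z$ and an even number of paths $P_1,\dots,P_m$ with at least two vertices each. We first schedule regular plans.

Let $N=n-1$, which is odd. Number the teams other than $z$ as $0,\dots,N-1$ along $P_1,\dots,P_m$, and let $P_{b(i)}$ be the path containing $i$. For $0\le i,j<N$, define
\[
A(i,j)=(-1)^{b(i)+b(j)}s(i,j),\qquad
s(i,j)=\begin{cases}
+1&\text{if $j>i$, or if $j=i$ is the last team of its path,}\\
-1&\text{otherwise.}
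\end{cases}
\]
The days are $0,\dots,2N-1$, computed modulo $2N$. The whole schedule is given by one rule.
\begin{quote}
Team $i$ meets team $j$ on days $i+j$ and $i+j+N$, where the opponent $j=i$ stands for $z$. If $A(i,j)=+1$, then $i$ is away on day $i+j$ and at home on day $i+j+N$. If $A(i,j)=-1$, the venues are exchanged.
\end{quote}
Table~\ref{tab:ex} shows a small example.

\begin{table}[ht]
\centering
\begin{tabular}{c|rrrrrrrrrr}
 &0&1&2&3&4&5&6&7&8&9\\\hline
0&$z$&@1&2&3&4&@$z$&1&@2&@3&@4\\
1&@4&0&@$z$&2&3&4&@0&$z$&@2&@3\\
2&3&4&@0&@1&$z$&@3&@4&0&1&@$z$\\
3&@2&@$z$&4&@0&@1&2&$z$&@4&0&1\\
4&1&@2&@3&$z$&@0&@1&2&3&@$z$&0\\
$z$&@0&3&1&@4&@2&0&@3&@1&4&2
\end{tabular}
\caption{The schedule for $P_1=(0,1)$ and $P_2=(2,3,4)$. Rows are teams, columns are days, and @ marks an away game.}
\label{tab:ex}
\end{table}

\begin{lemma}\label{lem:feasible}
The schedule is feasible. If the days are read cyclically, every team $i\ne z$ visits each path $P_b$ with $b\neq b(i)$ in order, on a trip with no other stops.
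\end{lemma}
\begin{proof}
As $j$ varies, $i+j$ and $i+j+N$ run through all days once. Since $N$ is odd, so do the days $2i$ and $2i+N$ of team $z$ as $i$ varies. For $i\ne j$ we have $A(j,i)=-A(i,j)$, so the two teams agree on the venues. Every pair meets once at each home, $N$ days apart. It remains to examine the runs of home and away games.

\emph{A team $i\ne z$.} Read cyclically from day $i$, its venues are given by the signs
\[
A(i,0),\dots,A(i,N-1),\ -A(i,0),\dots,-A(i,N-1).
\]
As $j$ increases, $(-1)^{b(j)}$ changes exactly between consecutive paths. The factor $s(i,j)$ changes exactly once, from $-1$ to $+1$. It does so just before $j=i$ if $i$ is last in its path, and just after $j=i$ otherwise. Either way the change is inside $P_{b(i)}$, because this path has at least two vertices. Since $m$ is even, $A(i,0)=(-1)^{b(i)}=A(i,N-1)$, so the sign also changes at both junctions of the two halves. Hence the maximal runs in each half are exactly the paths, with $P_{b(i)}$ cut in two. This proves the claim about trips, and no run is longer than $k$.

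\emph{The team $z$.} It is at home on day $2i$, and away on day $2i+N$, exactly when $i$ is last in its path. Two cyclically consecutive teams are never both last. So $z$ is away on at least one of any two consecutive even days, and at home on at least one of any two consecutive odd days. Four consecutive days contain a pair of each kind. Thus the runs of $z$ have length at most $3\le k$.
\end{proof}

\subsection{The Quality of the Schedule}
\begin{theorem}\label{thm:schedule}
From any plan $\cP$, one can compute in polynomial time a feasible schedule of weight at most $nc(\cP)+\frac{13k^2}{n}\OPT$.
\end{theorem}
\begin{proof}
We first make the plan regular. It has at least $n/k\ge9$ paths. Break the nine with the smallest $d(P)$ into one-vertex paths. Their values $d(P)$ sum to at most $9kD/n$, so the cost grows by at most $18kD/n$, and one of their teams $z$ has $d(z)\le kD/n$. There are at least eight one-vertex paths besides $z$. Set six of them aside and join all the others into pairs and triples. Then join the six into three pairs or two triples, whichever makes $m$ even. Joining does not increase the cost.

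Now use the schedule above, and first read its days cyclically. By Lemma~\ref{lem:feasible}, the trips of the teams $i\ne z$ along paths other than their own have total weight at most $nc(\cP)+18kD$. We bound each remaining trip by twice the sum of the distances from home to its stops. The games involving $z$ then contribute at most $4nd(z)\le4kD$. By~\eqref{eq:tri}, the games inside the paths contribute at most
\[
\sum_{i\ne j,\ b(i)=b(j)}2\bigl(d(i)+d(j)\bigr)\le4(k-1)D .
\]

Finally, the teams must go home between day $2N-1$ and day $0$. This is free for a team that is at home on day $0$. For a team $x$ that visits $y$ on day $0$, it adds at most $2w(x,y)\le2d(x)+2d(y)$. The games of day $0$ are disjoint, so the total addition is at most $2D$.

The weight is therefore at most $nc(\cP)+26kD$, and~\eqref{eq:D} finishes the proof.
\end{proof}

\subsection{From Cycles to Plans}
\begin{lemma}\label{lem:cut}
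Let $C$ be a cycle with $\ell\ge2$ vertices, and let $g\ge\lceil\ell/k\rceil/\ell$. In polynomial time, $C$ can be cut into paths of at most $k$ vertices whose total cost is at most $2g\,d(C)+(1-g)w(C)$.
\end{lemma}
\begin{proof}
Choose a set $F$ of $\lceil\ell/k\rceil$ edges whose deletion leaves paths of at most $k$ vertices. These paths cost
\[
w(C)+\sum_{xy\in F}\bigl(d(x)+d(y)-w(x,y)\bigr).
\]
The summands are nonnegative by~\eqref{eq:tri}, and over all edges of $C$ they add up to $2d(C)-w(C)$. Each edge lies in at most a fraction $g$ of the $\ell$ rotations of $F$. So the best rotation costs at most $w(C)+g(2d(C)-w(C))$.
\end{proof}

\section{The Approximation Ratio of TTP-$k$}\label{sec:ratio}
\subsection{TTP-3}
\begin{theorem}\label{thm:main}
For every constant $\eps>0$, TTP-3 has a deterministic polynomial-time $(3/2+\eps)$-approximation algorithm.
\end{theorem}
\begin{proof}
Compute $\cC^*$. Since $\lceil\ell/3\rceil\le\ell/2$ for all $\ell\ge2$, Lemma~\ref{lem:cut} applies to each of its cycles with $g=1/2$. By Lemma~\ref{lem:cover}, the resulting plan satisfies
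\[
c(\cP)\le D+\tfrac12w(\cC^*)\le\left(\tfrac32+\tfrac3n\right)L .
\]
Theorem~\ref{thm:schedule} turns it into a schedule of weight at most $\left(\frac32+\frac{120}n\right)\OPT$.
\end{proof}

\subsection{TTP-3 with a Packing Algorithm}
By Theorem~\ref{thm:schedule}, a ratio $a+\eps$ follows whenever we can compute a plan of cost $\lesssim aL$. The rest of this section uses two kinds of plans.

First, let $C$ be a Hamiltonian cycle. Lemma~\ref{lem:cut} with $g=\frac1k+\frac1n$ gives a plan of cost
\begin{equation}\label{eq:ham}
c_1\lesssim\tfrac2kD+\tfrac{k-1}k\,w(C).
\end{equation}
Second, suppose that we have a $\rho$-approximation for minimum weight $k$-path or $k$-cycle packing. Closing a path into a cycle at most doubles its weight, so in either case we get a $k$-cycle packing of $S$ of weight at most $2\rho P^*$. Cut its cycles with $g=\frac1k$, and add the teams of $X$ as one-vertex paths. This gives a plan of cost
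\begin{equation}\label{eq:pack}
c_2\lesssim\tfrac2kD+2\rho\,\tfrac{k-1}k\,P^* .
\end{equation}

\begin{theorem}\label{thm:rho}
If metric minimum weight 3-path packing or 3-cycle packing has a polynomial-time $\rho$-approximation, then TTP-3 can be approximated in polynomial time within $\frac{11}6-\frac5{2(4\rho+1)}+\eps$.
\end{theorem}
\begin{proof}
Order and orient the edges of a minimum weight perfect matching uniformly at random, and link them into a Hamiltonian cycle $C$. Each of the $n/2$ links is uniform among the $n(n-2)$ ordered pairs of teams from different matching edges. These pairs have total weight at most $nD$. So the expectation of $w(C)$ is at most $M+\frac{n}{2(n-2)}D\lesssim M+\frac12D$. We attain this bound deterministically by fixing the oriented edges one at a time, always minimizing the conditional expectation.

By~\eqref{eq:ham}, \eqref{eq:pack} and Lemma~\ref{lem:bounds}(a), (d), (e),
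\begin{align*}
c_1&\lesssim\tfrac23(D+M)+\tfrac13D\le\tfrac{11}6h+\tfrac56p+r,\\
c_2&\lesssim\tfrac23D+\tfrac{4\rho}3P^*\le h+\tfrac{4\rho+1}3p+\tfrac{8\rho+6}9r .
\end{align*}
Put $\lambda=\frac3{4\rho+1}$. The cheaper plan costs at most
\[
(1-\lambda)c_1+\lambda c_2\lesssim\left(\tfrac{11}6-\tfrac56\lambda\right)(h+p)+\left(\tfrac53-\tfrac59\lambda\right)r
\lesssim\left(\tfrac{11}6-\tfrac56\lambda\right)L,
\]
where the last step uses $\lambda\le\frac35$.
\end{proof}

This proves the first case of~\eqref{eq:old}, including the ratio $4/3+\eps$ when an optimal packing of $S$ is given. The ratio in the second case exceeds $19/12$, so that case follows from Theorem~\ref{thm:main}.

\subsection{TTP-4}
We use two known polynomial-time algorithms for metric graphs. The Christofides--Serdyukov algorithm~\cite{Chr,Ser} finds a Hamiltonian cycle of weight at most $\MST+\frac12\TSP$. The algorithm of Monnot and Toulouse~\cite{MT} finds a 4-path packing of at most $3/2$ times the minimum weight.

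\begin{theorem}\label{thm:four}
TTP-4 can be approximated in polynomial time within $17/10+\eps$.
\end{theorem}
\begin{proof}
Use these two algorithms in~\eqref{eq:ham} and~\eqref{eq:pack}. By Lemma~\ref{lem:bounds}(a)--(d),
\begin{align*}
c_1&\lesssim\tfrac38(D+2\,\MST)+\tfrac18D+\tfrac38\TSP\le\tfrac74h+\tfrac{13}8p+\tfrac32r,\\
c_2&\lesssim\tfrac12D+\tfrac94P^*\le h+\tfrac{11}4p+\tfrac{39}{16}r .
\end{align*}
The cheaper plan costs at most $\frac{14}{15}c_1+\frac1{15}c_2\lesssim\frac{17}{10}(h+p)+\frac{25}{16}r\lesssim\frac{17}{10}L$.
\end{proof}

\subsection{TTP-$k$ with $k\ge5$}
\begin{theorem}\label{thm:five}
For every constant $k\ge5$, TTP-$k$ can be approximated in polynomial time within $\frac{5k^2-4k+3}{2k(k+1)}+\eps$.
\end{theorem}
\begin{proof}
Use the Christofides--Serdyukov cycle in~\eqref{eq:ham}. By Lemma~\ref{lem:bounds}(b), (c),
\begin{align*}
c_1&\lesssim\frac2k(D+2\,\MST)+\frac{k-5}k\MST+\frac{k-1}{2k}\TSP\\
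&\lesssim\left(\frac{k+2}k+\frac{k-5}{k+1}+\frac{k-1}{2k}\right)L=\frac{5k^2-4k+3}{2k(k+1)}L.\qedhere
\end{align*}
\end{proof}

\section{LDTTP-$k$ with $k\ge3$}\label{sec:line}
On a line, the construction recovers the ratio $1+\eps$ of~\cite{ZXline}, and hence the ratio $\frac{3k-3}{2k-1}+\eps$ of~\cite{ZXX}.

\begin{theorem}\label{thm:line}
LDTTP-$k$ can be approximated in polynomial time within $1+14k^2/n$.
\end{theorem}
\begin{proof}
Let $\cP$ group the teams from left to right into paths of $k$ vertices. If $k$ does not divide $n$, place the one shorter path after the first $k\lfloor n/(2k)\rfloor$ teams. At least $n/2-k\ge n/3$ teams lie on each side of it.

Fix a team $v$ and a gap between two consecutive teams, and let $Y$ be the set of teams on the far side of the gap from $v$. In any feasible schedule, $v$ crosses the gap at least $2\lceil|Y|/k\rceil$ times. The closed walk from $v$ along a path $P\in\cP$ crosses it twice if $P$ meets $Y$, and otherwise not at all.

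If $Y$ meets no shorter path, it meets exactly $\lceil|Y|/k\rceil$ paths. Otherwise it meets at most one more, and $|Y|\ge n/3$. In both cases $Y$ meets at most $(1+3k/n)\lceil|Y|/k\rceil$ paths. Multiplying by the length of the gap and summing over all gaps and teams gives $nc(\cP)\le(1+3k/n)\OPT$. Now apply Theorem~\ref{thm:schedule}.
\end{proof}

\section{Conclusion}
For constant $k$, any partition of the teams into paths of at most $k$ vertices can be followed by a feasible schedule, with an additive loss of $O(\OPT/n)$. Approximating TTP-$k$ then only requires finding a cheap partition. For $k=3$, cutting a minimum weight cycle cover gives the ratio $3/2+\eps$. Vehicle routing also admits the ratio $3/2$ for capacity four~\cite{ZXcvrp}, and it would be interesting to match this for TTP-4 with a single plan shared by all teams.

\begin{thebibliography}{99}
\bibitem{Chr} N.~Christofides. Worst-case analysis of a new heuristic for the travelling salesman problem. Report 388, GSIA, Carnegie Mellon University, 1976.
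\bibitem{ENT} K.~Easton, G.~Nemhauser, M.~Trick. The traveling tournament problem: description and benchmarks. CP 2001.
\bibitem{GW} M.~X.~Goemans, D.~P.~Williamson. A general approximation technique for constrained forest problems. \emph{SIAM J. Comput.} 24, 1995.
\bibitem{GHKW} M.~Goerigk, R.~Hoshino, K.~Kawarabayashi, S.~Westphal. Solving the traveling tournament problem by packing three-vertex paths. AAAI 2014.
\bibitem{HRK} M.~Haimovich, A.~H.~G.~Rinnooy Kan. Bounds and heuristics for capacitated routing problems. \emph{Math. Oper. Res.} 10, 1985.
\bibitem{Kirkman} T.~P.~Kirkman. On a problem in combinations. \emph{Cambridge and Dublin Math. J.} 2, 1847.
\bibitem{Kuhn} H.~W.~Kuhn. The Hungarian method for the assignment problem. \emph{Naval Res. Logist. Quart.} 2, 1955.
\bibitem{MMI} R.~Miyashiro, T.~Matsui, S.~Imahori. An approximation algorithm for the traveling tournament problem. \emph{Ann. Oper. Res.} 194, 2012.
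\bibitem{MT} J.~Monnot, S.~Toulouse. Approximation results for the weighted $P_4$ partition problem. \emph{J. Discrete Algorithms} 6, 2008.
\bibitem{Ser} A.~I.~Serdyukov. On some extremal walks in graphs (in Russian). \emph{Upravlyaemye Sistemy} 17, 1978.
\bibitem{TW} C.~Thielen, S.~Westphal. Complexity of the traveling tournament problem. \emph{Theoret. Comput. Sci.} 412, 2011.
\bibitem{survey} D.~Van Bulck, F.~Yang, D.~Goossens, M.~Trick. The traveling tournament problem: an overview. arXiv:2609.03612, 2026.
\bibitem{YIMM} D.~Yamaguchi, S.~Imahori, R.~Miyashiro, T.~Matsui. An improved approximation algorithm for the traveling tournament problem. \emph{Algorithmica} 61, 2011.
\bibitem{ZXcvrp} J.~Zhao, M.~Xiao. Improved approximation algorithms for capacitated vehicle routing with fixed capacity. arXiv:2210.16534, 2022.
\bibitem{ZXline} J.~Zhao, M.~Xiao. The linear distance traveling tournament problem allows an EPTAS. AAAI 2023.
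\bibitem{ZXmatch} J.~Zhao, M.~Xiao. A matching-based algorithm for the traveling tournament problem. AAAI 2025.
\bibitem{ZXbip} J.~Zhao, M.~Xiao. An improved algorithm for a bipartite traveling tournament in interleague sports scheduling. arXiv:2505.06828, 2025.
\bibitem{ZXX} J.~Zhao, M.~Xiao, C.~Xu. The traveling tournament problem: improved algorithms based on cycle packing. arXiv:2404.10955, 2024. Preliminary version in MFCS 2022.
\end{thebibliography}
\end{document}
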